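\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Independence of the special values of the spectral zeta function\\
of the non-commutative harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\noindent{\bf Abstract}:
Ochiai evaluated the spectral zeta function $\zeta_Q(s)$ of the non-commutative harmonic oscillator at $s=2$ by a hypergeometric series. We extend his formula to a generating function for all the values $\zeta_Q(k)$, $k\ge2$, and prove that these are algebraically independent functions of the parameters. Only the first can be expressed algebraically by irreducible hypergeometric functions. For each $k$ we deduce that the numbers $1,\zeta_Q(2),\dots,\zeta_Q(k)$ are linearly independent over $\Q$ for all but finitely many pairs of distinct integer parameters, and for almost all rational pairs. The same holds for polynomial relations of any fixed degree.

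\section{Introduction}

Let $\alpha,\beta>0$ and $\alpha\beta>1$. The non-commutative harmonic oscillator
\[
Q=\begin{bmatrix}\alpha&0\\0&\beta\end{bmatrix}
\Bigl(-\frac{\partial_x^2}{2}+\frac{x^2}{2}\Bigr)
+\begin{bmatrix}0&-1\\1&0\end{bmatrix}\Bigl(x\partial_x+\frac12\Bigr)
\]
is self-adjoint on $L^2(\R)^{\oplus2}$, and its spectrum consists of eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ \cite{PW}. We write $\zeta_Q(s)=\sum\lambda_n^{-s}$ and
\[
z=\frac1{\alpha\beta},\qquad
\varepsilon=\frac{\alpha-\beta}{\alpha+\beta},\qquad
c=\frac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}}.
\]
Starting from the work of Ichinose and Wakayama \cite{IW}, Ochiai \cite{O} proved
\begin{equation}\label{eq:O}
\zeta_Q(2)=\pi^2c^2\left(1+\varepsilon^2\,
{}_2F_1\Bigl(\frac14,\frac34;1;\frac z{z-1}\Bigr)^2\right).
\end{equation}
Kimoto and Wakayama treated $\zeta_Q(3)$ in \cite{KW1}. For every $k\ge2$ one has \cite{K,KW2}
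\begin{equation}\label{eq:KW}
\zeta_Q(k)=2c^k\Bigl(\zeta(k,\tfrac12)+\sum_{1\le j\le k/2}\varepsilon^{2j}R_{k,j}(z)\Bigr),
\end{equation}
where $\zeta(k,\frac12)=(2^k-1)\zeta(k)$ and $R_{k,j}$ is a sum of $k$-fold integrals. These integrals have been made more explicit by Nakahama \cite{N} and by Wakayama and Zudilin \cite{WZ}. Such expressions do not decide whether a formula like (\ref{eq:O}) exists for some $k>2$, whether the values are related to each other, or whether they are irrational. These are the questions of this paper.

We first extend (\ref{eq:O}). A \emph{$G$-function} will be a series $\sum a_nz^n\in\Q[[z]]$ which satisfies a non-zero linear differential equation over $\Q(z)$, and for which $|a_n|$ and the common denominator of $a_0,\dots,a_n$ are at most $C^{n+1}$ for some $C$.

\begin{theorem}\label{thm:1}
The recursion (\ref{eq:rec}) below determines power series $S,T$ in $\mu$ and $\Delta^2$ whose coefficients are $G$-functions of $z$. Both vanish at $\Delta=0$, $S$ is even in $\mu$, $T$ is odd in $\mu$, and
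\[
S=\Delta^2\sqrt{1-z}\;{}_2F_1(\tfrac14-\mu,\tfrac14+\mu;1;z)^2+O(\Delta^4).
\]
With $\mu=c\lambda/2$ and $\Delta=\varepsilon c\lambda/2$ we have, as power series in $\lambda$,
\begin{equation}\label{eq:main}
\sum_{k\ge2}\zeta_Q(k)\frac{\lambda^k}k
=T+\sum_{l\ge2}\frac{2^l\zeta(l,\frac12)}{l}
\Bigl((\mu+\sqrt S)^l+(\mu-\sqrt S)^l\Bigr).
\end{equation}
\end{theorem}

The coefficient of $\lambda^2$ is (\ref{eq:O}), by Pfaff's transformation.

The next two theorems are our main results. Fix a point of $(0,1)$. Consider the holomorphic germs there whose analytic continuations, in the complement of some finite set, span a finite-dimensional completely reducible monodromy module. Let $\mathcal F$ be the field that they generate. It contains the algebraic functions, and the solutions of every irreducible hypergeometric equation ${}_nF_{n-1}$ with any algebraic function as argument. In particular it contains the complete elliptic integrals of the first and second kinds.

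\begin{theorem}\label{thm:2}
The functions $R_{k,j}$ with $k\ge3$ and $1\le j\le k/2$ are algebraically independent over $\mathcal F$. Hence, for each fixed ratio $\alpha/\beta\ne1$, the functions $\zeta_Q(3),\zeta_Q(4),\dots$ of $z$ are algebraically independent over $\mathcal F$, and $\zeta_Q(2),\zeta_Q(3),\dots$ are algebraically independent over $\C(z)$.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $k\ge2$ and $d\ge1$. There is a set $\mathcal E\subset\Q_{>1}$ with the following properties.
\begin{itemize}
\item[(i)] If $\alpha\ne\beta$ are algebraic of degree at most $d$ and $\alpha\beta\in\Q\setminus\mathcal E$, then no non-zero polynomial over $\Q$ of degree at most $d$ vanishes at
\[
(\pi,\zeta_Q(2),\zeta_Q(3),\dots,\zeta_Q(k)).
\]
\item[(ii)] For each $\delta>0$, the set $\mathcal E$ contains only finitely many numbers $p/q$ with $1\le q\le p^{1-\delta}$. In particular it contains only finitely many integers.
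\item[(iii)] For some $\delta_0>0$, the number of integers $p\le B$ with $p/q\in\mathcal E$ is $O(B^{1-\delta_0})$, uniformly in the integer $q\ge1$.
\end{itemize}
\end{theorem}

Thus $1,\zeta_Q(2),\dots,\zeta_Q(k)$ are linearly independent over $\Q$ for all but finitely many pairs of distinct positive integers $\alpha,\beta$. By the divisor bound, the same is true for all but $O(B^{4-\delta_0})$ of the $\asymp B^4$ admissible rational pairs of height at most $B$. The condition $\alpha\ne\beta$ is necessary in (i), by (\ref{eq:O}). One would like full algebraic independence of the numbers, with no bound on the degree. We do not prove this: our set $\mathcal E$ depends on $k$ and $d$.

Section~2 proves Theorem~\ref{thm:1} through the Heun picture of \cite{O1}. Products of the shape (\ref{eq:prod}) are known for connection coefficients of Heun's equation \cite{BIPT,LN}; what we need in addition is the arithmetic of their coefficients. Work on the expansion of $R_{k,j}$ in the numbers $\zeta(l,\frac12)$, on its parity and on modularity is announced in \cite{WZ}, and may overlap with Theorem~\ref{thm:1}. Section~3 proves Theorem~\ref{thm:2} from the braid action on the Fricke cubic \cite{CL}. We study this action on jets, in the spirit of the Galois theory of higher variational equations \cite{CW}. Section~4 passes from functions to numbers. It combines Chudnovsky's idea of graded Pad\'e approximation with Roth's lemma for (ii), and the Schneider--Lang method with a zero estimate of the type of \cite{BB} for (iii).

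\section{A product formula for the generating function}

For $\nu=\frac14,\frac34$ put
\[
H_1=w\partial_w+\nu,\qquad H_2=p\,\partial_w+\nu p',\qquad p=\frac{(w-z)(1-w)}{1-z}.
\]

\begin{lemma}
These operators are self-adjoint, with simple spectrum $\nu+\Z_{\ge0}$, on a Hilbert space of holomorphic functions on $|w|<\sqrt z$. Their domains contain the functions holomorphic on $|w|<1$. If
\[
D_\nu(\mu)=\det\bigl(1-\Delta^2(H_1-\mu)^{-1}(H_2-\mu)^{-1}\bigr),
\]
then for $\mu=c\lambda/2$ and $\Delta=\varepsilon c\lambda/2$,
\begin{equation}\label{eq:det}
\sum_{k\ge2}\zeta_Q(k)\frac{\lambda^k}k
=2\sum_{l\ge2}\zeta(l,\tfrac12)\frac{(2\mu)^l}l-\log\bigl(D_{1/4}(\mu)D_{3/4}(\mu)\bigr).
\end{equation}
\end{lemma}
Proof: Let $A=\operatorname{diag}(\alpha,\beta)$, and diagonalize the second matrix in $Q$. Then $A^{-1/2}QA^{-1/2}$ becomes the direct sum of $\frac12(x^2-\partial_x^2)\pm i\sqrt z(x\partial_x+\frac12)$. For a suitable choice of basis, $A^{-1}$ becomes $c\sqrt{1-z}\left[\begin{smallmatrix}1&\varepsilon\\ \varepsilon&1\end{smallmatrix}\right]$.

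We use the unit disc model of the even functions ($\nu=\frac14$) and of the odd functions ($\nu=\frac34$); see \cite[\S2.3]{N}. After a rotation, the two operators are
\[
2\sqrt{1-z}\,(p_\pm\partial_w+\nu p_\pm'),\qquad
p_\pm=\frac{2w\pm\sqrt z(1+w^2)}{2\sqrt{1-z}}.
\]
The zero of $p_\pm$ in the disc is $\mp r$, where $2r/(1+r^2)=\sqrt z$, and $p_\pm'=1$ there. So $p_\pm\partial_w+\nu p'_\pm$ is conjugate to $w\partial_w+\nu$ by an automorphism of the disc. Move the two zeros to $0$ and $\sqrt z$, and multiply the coordinate by $\sqrt z$. This gives $H_1$ and $H_2$.

Hence $\lambda Q^{-1}$ is similar, in each parity, to $\operatorname{diag}(H_1,H_2)^{-1}\left[\begin{smallmatrix}\mu&\Delta\\ \Delta&\mu\end{smallmatrix}\right]$. The left side of (\ref{eq:det}) is $-\log\det_2(1-\lambda Q^{-1})$. Factor out the diagonal operator $1-\mu\operatorname{diag}(H_1,H_2)^{-1}$. The other factor differs from $1$ by an off-diagonal operator. So $\det_2$ is multiplicative for this product, and the other factor contributes $D_\nu$. QED

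\medskip
Put $a=\nu-\mu$, $b=\nu+\mu$ and $w=zt$, with $\mu$ small. The equations $(H_1-\mu)u=\Delta v$ and $(H_2-\mu)v=\Delta u$ become
\begin{equation}\label{eq:sys}
u'=\frac{-au+\Delta v}t,\qquad
v'=-\frac{\Delta(1-z)u}{(1-t)(1-zt)}+\Bigl(\frac a{1-t}+\frac{bz}{1-zt}\Bigr)v.
\end{equation}
For $U=t^au$ and $V=(1-t)^a(1-zt)^bv$ this reads
\begin{equation}\label{eq:UV}
\begin{aligned}
U'&=\Delta\varphi V,&\varphi&=t^{a-1}(1-t)^{-a}f,&f&=(1-zt)^{-b},\\
V'&=-\Delta\psi U,&\psi&=t^{-a}(1-t)^{a-1}g,&g&=(1-z)(1-zt)^{b-1}.
\end{aligned}
\end{equation}
Since $\varphi$ and $\psi$ are integrable on $[0,1]$, there is a transfer matrix $\Pi\in SL_2$ of (\ref{eq:UV}) from $t=0$ to $t=1$. It is holomorphic in $z$ for $|z|<1$.

\begin{proposition}\label{prop:Pi}
For $\nu=\frac14$ we have $\Pi_{22}=D_{1/4}(\mu)$ and $\Pi_{11}=D_{3/4}(-\mu)$.
\end{proposition}
Proof: We prove $\Pi_{22}=D_\nu$ for both $\nu$, and may take $\mu$ real. A solution of (\ref{eq:sys}) is holomorphic at $0$ exactly when $U(0)=0$, and at $1$ exactly when $V(1)=0$. So $\Pi_{22}=0$ if and only if $\Delta^{-2}$ is an eigenvalue of $(H_1-\mu)^{-1}(H_2-\mu)^{-1}$, and the eigenspace is then a line. The non-zero eigenvalues of this product of positive operators are positive and semisimple.

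Writing a dot for $\partial_\Delta$, we have $(U\dot V-V\dot U)'=-\psi U^2-\varphi V^2$. Hence the zeros of $\Pi_{22}$ are simple. By (\ref{eq:UV}), $\Pi_{22}$ is entire of order at most $\frac12$ in $\Delta^2$. Thus $\Pi_{22}$ and $D_\nu$ are the same canonical product.

Finally, $(\nu,\mu)\mapsto(1-\nu,-\mu)$ replaces $(\varphi,\psi)$ by $(\psi/(1-z),(1-z)\varphi)$, and so exchanges $\Pi_{11}$ and $\Pi_{22}$. QED

\medskip
From now on $\nu=\frac14$, so that $a+b=\frac12$. Put $\mathcal L_a=t(1-t)\partial_t+a-t$ and consider
\begin{equation}\label{eq:rec}
\begin{aligned}
A'&=\Delta fC+\sigma_2B,&\qquad \mathcal L_aB&=\Delta fE-\sigma_1A,\\
E'&=-\Delta gB-\sigma_1C,& \mathcal L_{1-a}C&=\sigma_2E-\Delta gA.
\end{aligned}
\end{equation}
The unknowns lie in $\Q[t][[z,\mu,\Delta]]$. We require $A,E$ to be even in $\Delta$ and equal to $1$ at $t=0$. We require $B,C,\sigma_1,\sigma_2$ to be odd in $\Delta$, and $\sigma_1,\sigma_2$ to be independent of $t$. We define
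\[
S=\sigma_1\sigma_2,\qquad E_1(\mu)=E|_{t=1},\qquad T=\log E_1(-\mu)-\log E_1(\mu).
\]

\begin{lemma}\label{lem:rec}
The system (\ref{eq:rec}) has a unique solution. The coefficients of $S$ and $T$ are $G$-functions, and
\begin{equation}\label{eq:prod}
\Pi_{22}=E_1\prod_{n\ge0}\Bigl(1-\frac S{(n+a)^2}\Bigr),\qquad
\Pi_{11}=E_1^{-1}\prod_{n\ge0}\Bigl(1-\frac S{(n+1-a)^2}\Bigr).
\end{equation}
\end{lemma}
Proof: Put $c_m=(a)_m/m!$. Since $\mathcal L_at^m=(m+a)t^m-(m+1)t^{m+1}$, a polynomial $h=\sum h_mt^m$ is uniquely of the form $\sigma+\mathcal L_aP$ with $\sigma$ constant, namely
\begin{equation}\label{eq:solve}
\sigma=\sum_mh_mc_m,\qquad P=-\sum_i\frac{t^i}{(i+1)c_{i+1}}\sum_{m>i}h_mc_m.
\end{equation}
This formula, for $a$ and for $1-a$, solves (\ref{eq:rec}) at each odd order in $\Delta$. Integration solves it at each even order. At first order we find
\[
\sigma_1=\Delta\,{}_2F_1(a,b;1;z)+\cdots,\qquad
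\sigma_2=\Delta(1-z)\,{}_2F_1(1-a,1-b;1;z)+\cdots.
\]
Euler's transformation gives the first term of $S$ stated in Theorem~\ref{thm:1}.

Let $\mathcal G$ be the ring of $D$-finite series $\sum P_n(t)z^n$, $P_n\in\Q[t]$, such that $\deg P_n$ grows at most linearly, while the coefficients of $P_n$ and the common denominator of $P_0,\dots,P_n$ grow at most geometrically. It contains the coefficients of $f$ and $g$ with respect to $\mu$. It is stable under setting $t=1$, under $h\mapsto(h|_{t=1}-h)/(1-t)$, and under $\int_0^t$.

It is also stable under multiplying the coefficient of $t^m$ by the coefficient of $\mu^r$ in $c_m^{\pm1}$. Indeed, these sequences are $P$-recursive and of polynomial growth, and Hadamard products preserve $D$-finiteness \cite{L}. For the denominators, put $d_m=\operatorname{lcm}(1,\dots,4m)$ and let $s=\frac14$ or $\frac34$. Counting multiples of prime powers gives $8^m(s)_m/m!\in\Z$ and $d_m\,m!/(s)_m\in\Z$. Taking the coefficient of $\mu^r$ costs a further factor $d_m^{\,r}$. By (\ref{eq:solve}) and induction, all coefficients of the solution with respect to $\mu,\Delta$ lie in $\mathcal G$.

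Let $(\tilde U,\tilde V)$ solve (\ref{eq:UV}) with $\Delta f,\Delta g$ replaced by $\sigma_1,\sigma_2$. The equations (\ref{eq:rec}) say that
\[
U=A\tilde U+t^a(1-t)^{1-a}B\tilde V,\qquad
V=t^{1-a}(1-t)^aC\tilde U+E\tilde V
\]
solves (\ref{eq:UV}). This holds coefficientwise in $\mu,\Delta$, and each coefficient converges for small $z$. The terms with $B$ and $C$ vanish at both ends of $[0,1]$. Hence $\Pi=\operatorname{diag}(A|_{t=1},E_1)\tilde\Pi$, and taking determinants gives $A|_{t=1}=E_1^{-1}$.

The diagonal entries of $\tilde\Pi$ are those of $\Pi$ at $z=0$, with $\Delta^2$ replaced by $S$. We obtain them by letting $z\to0$ in Proposition~\ref{prop:Pi}. In the unit disc model $H_2$ is conjugate to $H_1$ by unitary operators tending strongly to $1$, so the resolvents converge in Hilbert--Schmidt norm. This gives the products in (\ref{eq:prod}). QED

\medskip
The singular points of (\ref{eq:sys}) are $0$, $1$, $N=1/z$ and $\infty$. Let $M_0,M_1,M_N\in SL_2$ be the monodromy matrices along standard loops, multiplied by $e^{\pi ia}$, $e^{\pi ia}$ and $e^{\pi ib}$ respectively. Put $X=\tr M_0M_1-2$.

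\begin{lemma}\label{lem:X}
We have $X=-4\sin^2\pi\sqrt S$. Both $X$ and $S$ are even in $\mu$.
\end{lemma}
Proof: Put $m=e^{\pi ia}$. In the basis normalized at $t=0$, we have $M_0=\operatorname{diag}(m^{-1},m)$ and $M_1=\Pi^{-1}\operatorname{diag}(m,m^{-1})\Pi$. Hence $X=4(\Pi_{11}\Pi_{22}-1)\sin^2\pi a$. By (\ref{eq:prod}) and the sine product, $\Pi_{11}\Pi_{22}=1-\sin^2\pi\sqrt S/\sin^2\pi a$.

If $y(t)$ solves (\ref{eq:sys}), then $t^{-1/2}y(N/t)$ solves it with $(-\mu,-\Delta)$ in place of $(\mu,\Delta)$. This substitution reverses the circle $|t|=\sqrt N$. Since $a+b=\frac12$, it replaces the normalized monodromy along the circle by its inverse, which has the same trace. QED

\medskip\noindent
Proof of Theorem~\ref{thm:1}: The last three statements give
\[
D_{1/4}(\mu)D_{3/4}(\mu)=e^{-T}\prod_{n\ge0}\Bigl(1-\frac{4S}{(n+\frac12-2\mu)^2}\Bigr).
\]
Substitute this in (\ref{eq:det}) and expand the logarithms. QED

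\section{The special values as functions}

Write $D=D_{1/4}$ and $L=\log D(\mu)-\log D(-\mu)$. By (\ref{eq:prod}), $L+T$ is $\mu$ times a power series in $\mu^2$ and $S$. We have three families of functions, each indexed by the monomials $\mu^{k-2j}\Delta^{2j}$ with $j\ge1$:
\begin{equation}\label{eq:fam}
\text{the }R_{k,j};\qquad\text{the coefficients of }S,T;\qquad\text{the coefficients of }X,L.
\end{equation}
By (\ref{eq:KW}), (\ref{eq:main}) and Lemma~\ref{lem:X}, a member of one family is a non-zero constant times the corresponding member of another, plus a polynomial in members with smaller $k$. In particular all of them are holomorphic on $|z|<1$. We shall compute the monodromy of the third family.

Let $\Gamma=\pi_1(\C\setminus\{0,1\})$ act by analytic continuation in $z$. Put
\[
\kappa=2\cos2\pi\mu,\qquad Y=\tr M_1M_N,\qquad Z=\tr M_0M_N-\kappa.
\]
The functions $X,Y,Z$ are even in $\Delta$. They vanish at $\Delta=0$, where (\ref{eq:sys}) is diagonal. The local traces are $2\cos\pi a$ at $0,1$ and $2\cos\pi b$ at $N,\infty$. With these values, Fricke's cubic relation becomes
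\[
\Phi:=X^2+Y^2+Z^2+\kappa XY+2YZ+XYZ=0.
\]
Let $s_X$ be the involution $X\mapsto X-\partial\Phi/\partial X$ fixing $Y,Z$, and define $s_Y,s_Z$ in the same way. Continuation in $z$ deforms the loops in the $t$-plane. The group $\Gamma$ is freely generated by the Dehn twists $\gamma_1,\gamma_2$ along the curves of $M_0M_N$ and $M_0M_1$. Suitably oriented, they act on $(X,Y,Z)$ by $s_Xs_Y$ and $s_Ys_Z$. For these classical facts see \cite[\S2]{CL}.

At $\mu=0$ the quadratic part of $\Phi$ is the non-degenerate form $\Phi_0=X^2+Y^2+Z^2+2XY+2YZ$. The linear parts of $\gamma_1,\gamma_2$ at $\mu=0$ are non-trivial unipotents fixing the distinct forms $Z$ and $X$. So they generate a Zariski dense subgroup of $SO(\Phi_0)$. Let $\cP_m$ be the part of degree $m$ of $\C[X,Y,Z]/(\Phi_0)$. It is an irreducible $SO(\Phi_0)$-module of dimension $2m+1$.

The irreducibility of $\cP_1$ has two consequences. First, $Y$ and $Z$ are power series in $\mu^2$ and three translates of $X$, so they are even in $\mu$. Second, taking the coefficient of $\mu^0\Delta^2$ is a non-zero equivariant map on $\cP_1$, hence injective. So this coefficient $Z_1(z)$ of $Z$ does not vanish identically.

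\begin{lemma}\label{lem:L}
For $\gamma\in\Gamma$, the difference $\gamma L-L$ is $\mu$ times a power series in $\mu^2,X,Y,Z$ with constant coefficients, which vanishes for $X=Y=Z=0$. The coefficient of $\mu\Delta^2$ in $\gamma_1^nL$ is a polynomial in $n$ of degree exactly $3$.
\end{lemma}
Proof: Let $y_0,y_1$ be the solutions of (\ref{eq:sys}) holomorphic at $0,1$, normalized by $v(0)=1$ and $u(1)=1$ respectively. Then
\[
D=t^a(1-t)^a(1-zt)^b\det(y_1,y_0).
\]
Continuation along $\gamma$ replaces $[0,1]$ by another arc. So there are a word $M$ in $M_0^{\pm1},M_1^{\pm1},M_N^{\pm1}$ and a scalar $\chi(\mu)$ with
\[
\frac{\gamma D}D=\chi\,\frac{\det(y_1,My_0)}{\det(y_1,y_0)}
=\chi\,\frac{\tr\,(M_1-m)M(M_0-m^{-1})}{\tr\,(M_1-m)(M_0-m^{-1})},\qquad m=e^{\pi ia}.
\]
The second equality holds because $y_1$ spans the kernel of $M_1-m$ and $y_0$ spans the image of $M_0-m^{-1}$. Traces of words are polynomials in $X,Y,Z$ and the local traces, and the last denominator is $4\sin^2\pi a\ne0$ at $\Delta=0$. Hence $\gamma D/D=\Psi(\mu,X,Y,Z)$ for a power series $\Psi$. Setting $\Delta=0$ gives $\Psi(\mu,0,0,0)=1$. Taking the part of $\log\Psi$ odd in $\mu$ proves the first assertion.

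The curve of $\gamma_1$ meets $[0,1]$ once. So for $\gamma_1^n$ we have $M=K^n$ with $\tr K=\kappa+Z$. The case $\Delta=0$ shows that $\chi=\ell^{-n}$ with $\ell=e^{\pm2\pi i\mu}$. Write $\gamma_1^nD=1+I_n(\mu)\Delta^2+\cdots$. The Cayley--Hamilton theorem gives
\[
\ell I_{n+1}+\ell^{-1}I_{n-1}-(\ell+\ell^{-1})I_n=Z_1+O(\mu^2).
\]
Thus $I_n(0)$ has degree exactly $2$ in $n$. The second difference of $I_n'(0)$ is $\mp2\pi i(I_{n+1}(0)-I_{n-1}(0))$, so $I_n'(0)$ has degree exactly $3$. The coefficient in question is $2I_n'(0)$. QED

\medskip
Now regard $X,Y,Z,L$ as variables, and put $\cO=\C[[\mu,X,Y,Z,L]]/(\Phi)$. Give $\mu,L$ weight $1$ and $X,Y,Z$ weight $2$. Let $\fm$ be the ideal $(X,Y,Z)$ of the subring $\C[[\mu^2,X,Y,Z]]/(\Phi)$. The formulas for $\gamma_1,\gamma_2$ define an action of $\Gamma$ on $\cO$ which preserves the weight filtration. Substitution of the actual functions is equivariant, and takes weight at least $n$ to order at least $n$ in $(\mu,\Delta)$. The action also preserves $\fm$ and its Poisson bracket
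\[
\{f,h\}=\det\frac{\partial(\Phi,f,h)}{\partial(X,Y,Z)}.
\]
We use the same notation for the bracket defined by $\Phi_0$ on the graded ring.

Let $G_n$ be the Zariski closure of $\Gamma$ in $GL(\cO/\cO_{>n})$, and let $G=\varprojlim G_n$. The maps $G\to G_n$ are onto. Let $\mathcal U$ be the kernel of $G\to SO(\Phi_0)$. It acts trivially on $\operatorname{gr}\cO$. So for $n\ge2$ its image is the unipotent radical of $G_n$, and $G_n$ is connected.

If $g\in G$ and $g-1$ raises weights by at least $2r$, where $r\ge1$, then $g-1$ induces a derivation of $\operatorname{gr}\cO$ of degree $2r$. Let $\fg_r$ be the set of these derivations. It is an algebraic subgroup of a vector group, hence a vector space. Conjugation shows that it is an $SO(\Phi_0)$-module, and commutators show that $[\fg_r,\fg_{r'}]\subset\fg_{r+r'}$.

\begin{proposition}\label{prop:Lie}
There is a constant $\omega\ne0$ such that
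\[
\theta_{j,f}:=\mu^{2j}\{f,\cdot\}+\omega j\mu^{2j-1}f\,\partial_L\in\fg_{j+m-1}
\]
for all $j\ge0$ and $m\ge1$ with $j+m\ge2$, and all $f\in\cP_m$.
\end{proposition}
Proof: The cone $\Phi_0=0$ is $\C^2/\pm1$. A derivation of its bracket lifts to a divergence-free vector field on $\C^2$, and so is Hamiltonian. Therefore
\begin{equation}\label{eq:g1}
\fg_1\subset\{\cP_2,\cdot\}\oplus\mu^2\{\cP_1,\cdot\}\oplus\mu\cP_1\partial_L.
\end{equation}
We show that all three projections of $\fg_1$ are non-zero.

Let $X_*,Z_*\in Y\C[[\mu^2,Y]]$ solve $\partial_X\Phi=\partial_Z\Phi=0$, and put $\tilde X=X-X_*$ and $\tilde Z=Z-Z_*$. Then $s_X$ sends $\tilde X$ to $-\tilde X-Y\tilde Z$, and $s_Z$ sends $\tilde Z$ to $-\tilde Z-Y\tilde X$. So $(s_Xs_Z)^2$ has trivial linear part, and its leading term is $\pm2Y(\tilde Z\partial_X-\tilde X\partial_Z)$. In the graded ring this is $\mp\frac12\{Y^2,\cdot\}\ne0$.

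Suppose that the second projection is zero. Then $G$ acts on $\fm/(\fm^2+\mu^4\fm)$ through $SO(\Phi_0)$. By complete reducibility this module is $\cP_1\otimes\C[\mu^2]/(\mu^4)$, so traces over $\C[\mu^2]/(\mu^4)$ are constant. But $\gamma_1$ has trace $\kappa^2-1=3-16\pi^2\mu^2$.

Suppose that the third projection is zero. Then $G$ acts on $(\C L+\mu\fm)/\mu\fm_{>2}$ through $SO(\Phi_0)$, and this module is $\C\oplus\cP_1$. So $(\gamma_1-1)^3$ annihilates it, which contradicts Lemma~\ref{lem:L}.

By Schur's lemma applied to (\ref{eq:g1}), $\fg_1$ contains $\theta_{0,f}$ for $f\in\cP_2$, and $\theta_{1,f}$ for $f\in\cP_1$ with some $\omega\ne0$. A direct computation gives $[\theta_{i,f},\theta_{j,h}]=\theta_{i+j,\{f,h\}}$. By irreducibility, $\{\cP_1,\cP_m\}=\cP_m$ and $\{\cP_2,\cP_m\}=\cP_{m+1}$. Induction finishes the proof. QED

\medskip\noindent
Proof of Theorem~\ref{thm:2}:
Fix $z_0$ near the base point. Let $P\in\C^3$ be the coefficient of $\mu^0\Delta^2$ in $(X,Y,Z)$ at $z_0$. Then $\Phi_0(P)=0$, and $X(P)\ne0$ by Theorem~\ref{thm:1}. By Euler's identity, $\partial_Y\Phi_0$ and $\partial_Z\Phi_0$ do not both vanish at $P$. So $\{h,X\}(P)\ne0$ for some $h\in\cP_1$. Taking $f=X^m$ and $f=X^{m-1}h$, we see that
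\begin{equation}\label{eq:onto}
\cP_m\longrightarrow\C^2,\qquad f\longmapsto\bigl(\{f,X\}(P),\,f(P)\bigr)
\end{equation}
is onto.

For $g\in\mathcal U$, substitute the actual functions at $z_0$ in $gX$ and $gL$. Multiplying $g$ by an element with leading term $\theta_{j,f}$ adds
\[
\{f,X\}(P)\,\mu^{2j}\Delta^{2m}\qquad\text{and}\qquad
\omega jf(P)\,\mu^{2j-1}\Delta^{2m}
\]
to the two series, up to terms of higher order in each. Apply Proposition~\ref{prop:Lie} and (\ref{eq:onto}), by induction on $j+m$. It follows that a suitable $g\in\mathcal U$ gives arbitrarily prescribed values to any finitely many members of the third family in (\ref{eq:fam}) with $k\ge3$.

Suppose that these members satisfy a polynomial relation over $\mathcal F$. After clearing denominators, its coefficients are polynomials in germs belonging to one completely reducible module $V$ of $\Gamma'=\pi_1(\C\setminus\Sigma)$, with $\Sigma\supset\{0,1\}$ finite. For large $n$, let $G'$ be the Zariski closure of $\Gamma'$ in $G_n\times GL(V)$. The relation at $z_0\notin\Sigma$ persists under $\Gamma'$, and hence under $G'$. The unipotent radical of $G'$ acts trivially on $V$, and maps onto the unipotent radical of $G_n$. By the previous paragraph, all coefficients of the relation vanish at $z_0$. Since $z_0$ ranges over an open set, the relation is trivial.

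This proves the assertion on $R_{k,j}$. For fixed $\varepsilon\ne0$, the function $c^2=z/((1-\varepsilon^2)(1-z))$ is rational, and the sums in (\ref{eq:KW}) involve disjoint sets of the $R_{k,j}$. Finally, $\zeta_Q(2)$ lies in $\mathcal F$ and is transcendental over $\C(z)$, by (\ref{eq:O}). QED

\begin{lemma}\label{lem:reg}
The coefficients of $S$ and $T$ in (\ref{eq:fam}) are algebraically independent over $\C(z)$. The field $\Q(z)$ is algebraically closed in its extension generated by them and their derivatives.
\end{lemma}
Proof: The first assertion follows from Theorem~\ref{thm:2} and (\ref{eq:O}). An element of the extension is a quotient $f/h$ of functions lying in a rational module of some $G_n$. If it is algebraic, the closed condition $(gf)h=f(gh)$ holds on a subgroup of finite index in $\Gamma$. Since $G_n$ is connected, it holds on all of $G_n$. So $f/h$ is single-valued and algebraic, hence rational. It lies in $\Q((z))$, and so in $\Q(z)$. QED

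\section{The special values as numbers}

We use two known results.

The first is the theorem of Chudnovsky and Chudnovsky (\cite{CC}, \cite[Ch.~VIII]{DGS}). Let $y$ be a column of $G$-functions which are linearly independent over $\Q(z)$ and satisfy a system $y'=Ay$ over $\Q(z)$. Write $y^{(j)}=A_jy$. Then the system satisfies Galochkin's condition:
\begin{itemize}
\item[(G)] There are $q_0\in\Z[z]\setminus\{0\}$ and $C$ such that the entries of $q_0^jA_j/j!$ are polynomials of degree at most $Cj$. For $j\le J$, their coefficients have absolute values and least common denominator at most $C^J$.
\end{itemize}

The second is Roth's lemma \cite[Lemma~6.3.7]{BG}. Let $h$ denote the logarithmic height. Let $W\in\Z[z_1,\dots,z_m]$ be non-zero with partial degrees at most $d_i$, let $\xi\in\Q^m$, and let $0<\sigma\le\frac12$. Assume that $d_{i+1}\le\sigma d_i$ and $\sigma d_ih(\xi_i)\ge h(W)+4md_1$ for all $i$. Then $\partial^jW(\xi)\ne0$ for some $j$ with $\sum j_i/d_i\le2m\sigma^{1/2^{m-1}}$.

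For an integrable system $\partial_iy=A^{(i)}y$, the derivatives of a row vector $P$ are defined by $P\mapsto\partial_iP+PA^{(i)}$.

\begin{lemma}\label{lem:W}
Let the system and a non-zero row $P$ be rational and regular at $\xi$. Let $F_1,\dots,F_r$ be a $\C$-basis of the space of functions $Py$, where $y$ runs over the local solutions. Then the derivatives of $P$ span a space of rank $r$ over the rational functions, with a basis consisting of derivatives of order less than $r$. Each $r\times r$ minor of this basis is the corresponding Wronskian of $F_1,\dots,F_r$ times a function holomorphic at $\xi$.
\end{lemma}
Proof: Choose a fundamental matrix $\mathcal Y$ with $P\mathcal Y=(F_1,\dots,F_r,0,\dots,0)$. The $j$-th derivative of $P$ is $(\partial^jF_1,\dots,\partial^jF_r)$ times the first $r$ rows of $\mathcal Y^{-1}$. Linearly independent functions have a non-zero generalized Wronskian with orders less than $r$. QED

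\begin{proposition}\label{prop:A}
Let $y=(y_1,\dots,y_n)^t$ be as in the theorem of Chudnovsky and Chudnovsky, and assume that $\Q(z)$ is algebraically closed in $\Q(z,y)$. Given $m\ge1$ and $\delta>0$, there is $C_*$ with the following property. If $\xi_1,\dots,\xi_m\in\Q$ have heights $h_i$ with
\[
0<\xi_i\le e^{-\delta h_i},\qquad h_1\ge C_*,\qquad h_{i+1}\ge C_*h_i,
\]
then the $n^m$ products $y_{j_1}(\xi_1)\cdots y_{j_m}(\xi_m)$ are linearly independent over $\Q$.
\end{proposition}
Proof: Constants $C$ depend only on $y,m,\delta$. We take $C_*$ large in terms of them, fix $\xi$, and then let a parameter $\Lambda$ tend to infinity.

Put $\mathbf y=y(z_1)\otimes\cdots\otimes y(z_m)$ and $\mathbf k=\Q(z_1,\dots,z_m)$. The ring $\Q[[z]]^{\otimes m}$ embeds in $\Q[[z_1,\dots,z_m]]$, so the components of $\mathbf y$ are linearly independent over $\mathbf k$. For the same reason $\mathbf k(\mathbf y)/\mathbf k$ is a regular extension, since products of geometrically integral varieties are geometrically integral.

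Suppose that $v_0\mathbf y(\xi)=0$ for an integer row $v_0\ne0$. Let $v$ be the solution of the dual system with $v(\xi)=v_0$. Then $v\mathbf y=0$ identically, and $v$ is holomorphic for $|z_i-\xi_i|\le\xi_i/2$. By Taylor's formula,
\[
v=v_0\bigotimes_{i}\sum_{j\ge0}A_j(z_i)\frac{(\xi_i-z_i)^j}{j!}.
\]
By (G), the Taylor coefficients at $\xi$ of orders at most $(j_1,\dots,j_m)$ of the monomials of degree $M$ in $v$ are rational, with a common denominator at most
\begin{equation}\label{eq:den}
\exp\Bigl(C_0\sum_ij_i(h_i+M)\Bigr),
\end{equation}
where $C_0$ depends only on $y$. Fix an integer $\Theta\ge2(m+C_0+4)/\delta$, and put $\eta=\frac12\Theta^{-m}$.

\smallskip
\emph{Step 1: few conditions suffice.}
Let $\cA_M$ be the $\mathbf k$-span of the monomials of degree $M$ in $v$, and let $n_M$ be its dimension. Since $1\le n_M\le(M+1)^{n^m}$, there is $M\le C$ with $n_{M-1}\ge(1-\eta)n_M$. Let $(b_s)$ be a basis of $\cA_M$ consisting of monomials.

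By regularity, $\mathbf k(\mathbf y)\otimes_{\mathbf k}\mathbf k[v]$ is a domain, and its element $\sum\mathbf y_j\otimes v_j$ is non-zero. Multiplication by this element is an injection
\[
\mathbf k(\mathbf y)\otimes\cA_{M-1}\longrightarrow\mathbf k(\mathbf y)\otimes\cA_M.
\]
Its image consists of linear relations among the $b_s$, because $v\mathbf y=0$. Its cokernel has dimension $r\le\eta n_M$. Cramer's rule therefore gives
\begin{equation}\label{eq:b}
\phi_0b_s=\sum_{l=1}^r\phi_lf_{ls}.
\end{equation}
Here $f_{ls}\in\Q[z_1,\dots,z_m,\mathbf y]$ has degree at most $C$ in $\mathbf y$, the $\phi_l$ are polynomials in the $z_i$, $\mathbf y$ and $v$, and $\phi_0\ne0$.

\smallskip
\emph{Step 2: the auxiliary function.}
Put $D_i=\lceil\Lambda/h_i\rceil$. We seek integer polynomials $P_s$, not all zero and of partial degrees less than $D_i$, such that no series $\sum_sP_sf_{ls}$ contains a monomial $z^j$ with $\sum j_ih_i<\Theta\Lambda$. There are at most $r\Theta^m\prod D_i$ equations, which is at most half the number of unknowns. They involve only Taylor coefficients of $f_{ls}$ of order at most $\Theta\Lambda/h_1$. Siegel's lemma gives a solution with coefficients at most $e^{C\Lambda/h_1}$.

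Put $F=\sum P_sb_s\ne0$. For $|z_i|\le2\xi_i$, the series $\sum_sP_sf_{ls}$ are $O(e^{-\delta\Theta\Lambda/2})$. By (\ref{eq:b}), so is $\phi_0F$ for $|z_i-\xi_i|\le\xi_i/2$. The function $\phi_0$ does not depend on $\Lambda$. The maximum principle, on small circles avoiding its zeros, gives the same bound for $F$ when $|z_i-\xi_i|\le\xi_i/4$.

Let $\sum j_ih_i\le\Lambda$. Since $\xi_i\ge e^{-h_i}$, Cauchy's inequality gives
\[
\partial^jF(\xi)/j!=O(e^{2\Lambda-\delta\Theta\Lambda/2}).
\]
By (\ref{eq:den}) this number is rational, with denominator at most $e^{(m+C_0+1)\Lambda}$. By the choice of $\Theta$, it is zero.

\smallskip
\emph{Step 3: Roth's lemma.}
The column of all monomials of degree $M$ in $v$ satisfies the $M$-th symmetric power of the dual system. This system is regular at $\xi$ and has size $n'\le C$. Apply Lemma~\ref{lem:W} to the row $(P_s)$, completed by zeros, with $F_1=F$. Take a non-zero minor and clear its denominator by a polynomial independent of $\Lambda$. We obtain an integer polynomial $W\ne0$ with partial degrees at most $d_i=2n'D_i$ and with $h(W)\le C\Lambda/h_1$.

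One column of the Wronskian consists of derivatives of $F$ of bounded order. Hence $\partial^jW(\xi)=0$ whenever $\sum j_ih_i\le\Lambda/2$, and in particular whenever $\sum j_i/d_i\le1/(5n')$. Choose $\sigma$ with $2m\sigma^{1/2^{m-1}}\le1/(5n')$. For $C_*$ large the hypotheses of Roth's lemma hold, and we have a contradiction. QED

\medskip
For points that need not be close to $z=0$, we use the variable $N=1/z$. Condition (G) is preserved, since $\partial_N^j/j!=(-1)^j\sum_{i=1}^j\binom{j-1}{i-1}z^{i+j}\partial_z^i/i!$.

\begin{proposition}\label{prop:B}
Let $y_1,\dots,y_n$ be holomorphic on $|N|>1$ and linearly independent over $\Q(N)$. Assume that they solve a system over $\Q(N)$ satisfying (G). There is $K\ge3$ with the following property. For all large integers $p$ and all integers $1\le q\le p-\sqrt p$, there are fewer than $K$ integers $u\in[0,p^{1/K}]$ such that $(p+u)/q$ is a regular point at which the values of the $y_j$ are linearly dependent over $\Q$.
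\end{proposition}
Proof: Use $u$ as the variable, and suppose that $u_1,\dots,u_K$ are such points. Constants $C$ depend only on the original system. We fix $K,p,q$ and the $u_i$, and let an integer $\tau$ tend to infinity.

Let $\cN\subset\Q(u)^n$ be a non-zero space of rows which is stable under differentiation. Let $\cN(u_i)\subset\Q^n$ consist of the values of its elements regular at $u_i$; it has dimension $\operatorname{rk}\cN$. Put
\[
r_i(\cN)=\dim_\Q\cN(u_i)y(u_i),\qquad
\rho(\cN)=\frac{\sum_ir_i(\cN)}{K\operatorname{rk}\cN}.
\]
We have $r_i(\cN)\ge1$, since a non-zero function $Py$ cannot vanish to infinite order. Also $\rho(\Q(u)^n)\le1-1/n$. Put $\eta=1/(4n^2)$, and choose $\cN$ minimizing $\rho(\cN)+2\eta\operatorname{rk}\cN$. Write $\rho=\rho(\cN)$ and $m=\operatorname{rk}\cN$. Then $\rho+\eta<1-1/(2n)$, and each proper non-zero stable subspace $\cN'\subset\cN$ has $\rho(\cN')\ge\rho+2\eta$.

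Fix a basis of $\cN$ in $\Z[u]^n$. Let $P$ be a combination of this basis whose coefficients are integer polynomials of degree less than $D=\lceil(\rho+\eta)K\tau\rceil$. Put $F=Py$, and let $P_j$ be the $j$-th derivative of $P$. For each $i$, the vectors $P_j(u_i)/j!$ with $j<n\tau$ are linear in the $mD$ unknowns. By (G), and since $u_i^D\le p^\tau$, their coefficients have numerators and a common denominator at most $p^{C\tau}$.

Vanishing of $F$ to order $\tau$ at all $u_i$ amounts to $\rho mK\tau$ rational linear equations. Since $\rho/\eta\le4n^2$, Siegel's lemma gives a solution $P\ne0$ with coefficients at most $p^{C\tau}$. Schwarz's lemma on $|u|\le\sqrt p/2$, followed by Cauchy's inequality on unit circles, gives
\begin{equation}\label{eq:small}
|F^{(j)}(u_i)|/j!\le p^{C\tau}p^{(D-K\tau)/2}\le p^{(C-K/(4n))\tau}\qquad(j\ge0).
\end{equation}

Let $\cN'$ be spanned by the derivatives of $P$, and let $m'$ be its rank. A non-zero minor $W$ from Lemma~\ref{lem:W} has at most $m'D+O(1)$ zeros. By that lemma, if the $P_j(u_i)$ with $j<J$ span a space of dimension at most $m'-r$, then
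\begin{equation}\label{eq:ord}
\operatorname{ord}_{u_i}W\ge r(J-n).
\end{equation}
Indeed, $r$ of the functions in the Wronskian can then be chosen to vanish to order $J$.

First take $J=\tau$ and $r=r_i(\cN')$. Summing over $i$ gives $\rho(\cN')\le\rho+\eta+o(1)$. Hence $\cN'=\cN$.

Next, for some $i$ we have $\operatorname{ord}_{u_i}W\le(n-\frac12)\tau+O(1)$. By (\ref{eq:ord}) with $J=n\tau$ and $r=1$, the $P_j(u_i)/j!$ with $j<n\tau$ span $\cN(u_i)$. Fix $v\in\cN(u_i)$ with $vy(u_i)\ne0$, independently of $\tau$. By Cramer's rule, $v$ is a combination of $m$ of these vectors with coefficients at most $p^{C\tau}$. So (\ref{eq:small}) gives $|vy(u_i)|\le p^{(C-K/(4n))\tau}$, with a larger $C$. This is absurd for $K>4nC$. QED

\medskip\noindent
Proof of Theorem~\ref{thm:3}:
Let $g=(g_1,\dots,g_t)$ be the coefficients of $S,T$ in (\ref{eq:fam}) of total degree at most $k$. Put $\mathbf w=(\pi,\zeta(3),\dots,\zeta(k))\in\C^{k-1}$. For a constant $d'$ depending on $k$ and $d$, let $\mathcal E$ be the set of rational $N>1$ for which some polynomial $P$ over $\Q$ of degree at most $d'$ satisfies
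\begin{equation}\label{eq:E}
P(\mathbf w,g(1/N))=0,\qquad P(\mathbf w,\cdot)\ne0.
\end{equation}

(i) Suppose that a relation of degree at most $d$ holds. By (\ref{eq:KW}) and $\varepsilon\ne0$, it gives a non-zero relation among $\pi$ and the values $R_{l,j}$, $l\le k$, over $\Q(c,\varepsilon)$. This field has degree at most $2d$, so the norm is a non-zero relation over $\Q$ of bounded degree. It stays non-zero when its first variable is specialized to the transcendental number $\pi$. Now express the $R_{l,j}$ through $g$. By (\ref{eq:main}), this substitution has coefficients in $\Q[\mathbf w]$ and is invertible over $\C$. We obtain (\ref{eq:E}) with $N=\alpha\beta$, if $d'$ is large enough.

(ii) Suppose that there are infinitely many such numbers. Then we can choose $k$ of them, say $1/\xi_1,\dots,1/\xi_k$, with heights as large and as widely separated as we wish. Let $P_i$ be the corresponding polynomials. The equations $P_i(\mathbf w',\mathbf u_i)=0$ define an algebraic set over $\Q$ in $\C^{k-1}\times(\C^t)^k$. Its fibre over $\mathbf w$ has dimension $k(t-1)$. So its components through $(\mathbf w,g(\xi_1),\dots,g(\xi_k))$ have dimension at most $kt-1$.

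The union of all components of dimension less than $kt$ is defined over $\Q$, and has bounded degree by B\'ezout's theorem. Its projection to $\C^{kt}$ therefore lies in a hypersurface over $\Q$ of degree at most $d''=d''(k,d)$. This is a non-trivial relation among the $g_j(\xi_i)$.

By Lemma~\ref{lem:reg}, the monomials in $g$ of degree at most $d''$ are linearly independent over $\Q(z)$. Complete them, by some of their derivatives, to a basis $y$ of the differential module that they generate. By Lemma~\ref{lem:reg} again, Proposition~\ref{prop:A} applies to $y$. It excludes the relation just found.

(iii) Form such a basis $y$ from the monomials of degree at most $d'$. Let $(w_l)$ be a $\Q$-basis of the span of the monomials in $\mathbf w$ of degree at most $d'$. The functions $w_ly_j$ are linearly independent over $\Q(z)$, because the $y_j$ have rational coefficients. They satisfy a direct sum of copies of the system for $y$. By (\ref{eq:E}), their values at each $N\in\mathcal E$ are linearly dependent over $\Q$.

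Fix $q$ and consider $p\in[B,2B]$. There are $O(\sqrt B)$ values with $0<p-q<\sqrt p$, and $O(1)$ singular points. By Proposition~\ref{prop:B}, the others contribute $O(B^{1-1/K})$ elements of $\mathcal E$. Summing over dyadic ranges proves (iii) with $\delta_0=1/K$. QED

\end{document}
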